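\documentclass{article}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{booktabs}
\usepackage[ruled,linesnumbered,noend]{algorithm2e}
\usepackage{hyperref}

\newtheorem{proposition}{Proposition}
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}

\newcommand{\eps}{\epsilon}
\newcommand{\OPT}{{\sf OPT}}
\newcommand{\val}{{\sf val}}
\newcommand{\Raise}{\textsc{Raise}}
\newcommand{\Augment}{\textsc{Augment}}
\newcommand{\one}{\mathbf{1}}

\title{Prefix Shifts for Capacitated $k$-center with Outliers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study $k$-center and $k$-supplier clustering in which every center has a hard capacity and some clients may be left unserved. We give a deterministic polynomial-time $15$-approximation for arbitrary capacities and a $9$-approximation for uniform capacities. The best previous factors, due to Cygan and Kociumaka (2014), were $25$ for arbitrary capacities, $23$ for uniform hard capacities and $13$ for uniform soft capacities. Our algorithms violate neither the capacities, nor the number of centers, nor the coverage requirement. They also allow the clients to carry arbitrary profits, which yields the same factors when each client must be served with a prescribed probability. The main step builds a fractional solution along the prefixes of a greedy order, so that it is as profitable as the optimum and can still be shifted to an integral solution inside disjoint balls.
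\end{abstract}

\section{Introduction}

Capacities and outliers are two of the oldest additions to the $k$-center problem. A capacity limits the number of clients that a center may serve, and outliers keep a few remote clients from dictating the radius. Each addition has been studied at length on its own. With outliers alone there is a $2$-approximation \cite{CGK}. With arbitrary hard capacities alone there is a $9$-approximation, and an $11$-approximation for $k$-supplier, where clients and possible centers are different sets \cite{An}.

The combination is less well understood. Cygan and Kociumaka \cite{CK} gave the first constant factor, $25$, for both $k$-center and $k$-supplier. To our knowledge this factor has not been improved since, and it has remained open how much of the distance between $25$ and the outlier-free factors is really caused by the outliers.

Formally, the input consists of a set $F$ of facilities, a set $C$ of clients, a metric $d$ on $F\cup C$, a capacity $L(f)\in\mathbb{Z}_{\ge0}$ for each facility, a profit $\pi(c)\in\mathbb{Z}_{\ge 0}$ for each client, and integers $k$ and $P$. We open a set $S\subseteq F$, choose a set $A\subseteq C$ of served clients and an assignment $\phi:A\to S$, and we want to
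\[
\text{minimize }\ \max_{c\in A}d(c,\phi(c))\qquad\text{subject to}\quad |S|\le k,\quad \pi(A)\ge P,\quad |\phi^{-1}(f)|\le L(f)\ \ \forall f\in S .
\]
Unit profits give capacitated $k$-supplier with outliers, and $k$-center is the case in which $F$ and $C$ are copies of the same point set. Soft capacities, where a facility may be opened repeatedly, reduce to this problem by making $\min\{k,|C|\}$ copies of each facility.

The difficulty is the following. When all clients must be served, the standard linear program opens a full unit of facilities next to every client, and the known roundings use these units to pass fractional openings across the instance. With outliers, no particular client needs such a unit. An optimal fractional solution can then fall apart into distant pieces that each use a fractional number of centers.

\subsection{Our Contributions}

For arbitrary hard capacities we give a $15$-approximation (theorem \ref{thm:main}). When all capacities are equal we give a $9$-approximation (theorem \ref{thm:uniform}). Both hold for $k$-supplier, and hence for $k$-center.

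\begin{center}
\begin{tabular}{lcc}
\toprule
Capacities (with outliers) & Previous \cite{CK} & This work\\
\midrule
arbitrary, hard or soft & 25 & \textbf{15}\\
uniform, hard & 23 & \textbf{9}\\
uniform, soft & 13 & \textbf{9}\\
\bottomrule
\end{tabular}
\end{center}

The previous results are for unit profits. Because ours hold for arbitrary profits, they extend to randomized solutions that serve each client with a prescribed probability (corollary \ref{cor:lottery}).

The main new ingredient is lemma \ref{lem:dp}. It computes a fractional solution that collects the optimal profit, up to an additive $1/2$, and is made of pieces that each use an integral number of centers and each contain enough full units to be rounded. This solution is not the optimum of a single linear program. It is built one center at a time, by a greedy step and a continuity argument.

We narrow the gap but do not close it. For $k$-supplier, outliers now cost at most $4$ on top of the best known factor of $11$. The best known lower bound is still $3$ \cite{CHK}.

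\subsection{Related Works}

Uniform capacitated $k$-center was introduced in \cite{BKP} with a $10$-approximation. Khuller and Sussmann \cite{KS} obtained $6$ for hard and $5$ for soft capacities, by arranging well-separated points in a tree. The first constant factor for arbitrary capacities is in \cite{CHK}. An et al.\ \cite{An} reduced it to $9$ by rounding on the tree of \cite{KS}. Our hubs are the tree of \cite{KS}, built on a subset of the clients. Our lemma \ref{lem:tree} is the tree rounding of \cite{An}, extended to inner nodes that are only fractionally open.

Outliers were introduced in \cite{CKMN}. The closest work to ours is \cite{CK}, which greedily selects a skeleton of well-separated facilities of large capacity, requires a unit of opening near each of them, and rounds with \cite{An}. Ordering the facilities greedily and distributing $k$ over components by dynamic programming are ideas from that paper. Adjacent skeleton points there can be ten hops apart, whereas adjacent hubs here are at most six hops apart. Lower bounds on cluster sizes are added to the problem in \cite{DHHL}, and \cite{GJ} gives algorithms whose running time is exponential in $k$. Recent work on capacities together with outliers treats the sum objective of facility location \cite{Dabas,FW}. Serving clients with prescribed probabilities was proposed, without capacities, in \cite{HPST}.

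Our algorithm shares the idea of a shiftable prefix with the algorithms of Jones, Nguy\~{\^e}n and Nguyen for fair $k$-center \cite{JNN20} and fair range $k$-center \cite{JNN22}, which consider neither capacities nor outliers. We review it in section \ref{sec:shift}.

\section{Preliminaries}

\subsection{Threshold Graphs and Fractional Openings}

Fix a guess $\tau$ of the optimal radius. Let $G$ be the bipartite graph on $F$ and $C$ that joins $f$ and $c$ when $d(f,c)\le\tau$, and let $N(\cdot)$ denote neighborhoods in $G$. From now on, distances count edges of $G$, so points at distance $r$ are within $r\tau$ in the metric. Two facilities \emph{touch} if they have a common neighbor. A set of facilities is \emph{connected} if it is connected under this relation, and its \emph{components} are defined accordingly.

The \emph{weight} $w(f)$ of a facility is the largest total profit of at most $L(f)$ clients in $N(f)$. Facilities of weight $0$ collect no profit at radius $\tau$, so we delete them. Let $m=|F|$, and assume $k\le m$ by decreasing $k$ if necessary.

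An \emph{opening} is a vector $y\in[0,1]^F$. We call $y_f$ the \emph{mass} on $f$, and write $y(U)=\sum_{f\in U}y_f$ and $|y|=y(F)$. With a variable $x_{fc}$ for each edge of $G$, define
\[
\val(y)=\max\Big\{\sum_{f,c}\pi(c)\,x_{fc}\ :\ 0\le x_{fc}\le y_f,\quad \sum_c x_{fc}\le L(f)\,y_f,\quad \sum_f x_{fc}\le 1\Big\}.
\]
For $S\subseteq F$, integrality of bipartite flows shows that $\val(\one_S)$ is the largest profit that $S$ can serve at radius $\tau$. Let $\OPT(U,j)$ be the maximum of $\val(\one_S)$ over all $S\subseteq U$ with $|S|=j$.

\begin{lemma}\label{lem:val}
The function $\val$ has the following properties.
\begin{enumerate}
\item[(a)] It is concave and non-decreasing.
\item[(b)] If no facility in the support of $y$ touches one in the support of $y'$, then $\val(y+y')=\val(y)+\val(y')$.
\item[(c)] $\val(\one_S)\le\val(\one_{S\setminus\{f\}})+w(f)$.
\item[(d)] If $\theta\ge0$ and $y(N(c))+\theta\le1$ for all $c\in N(f)$, then $y+\theta\one_{\{f\}}$ is an opening of value at least $\val(y)+\theta\, w(f)$.
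\end{enumerate}
\end{lemma}

\begin{proof}
The constraints are jointly linear in $(x,y)$ and become weaker as $y$ grows, which gives (a). In (b) the program splits into two independent programs. For (c), drop the clients served by $f$. For (d), note first that $N(f)\neq\emptyset$, so $y_f+\theta\le1$. In an optimal $x$ for $y$, every $c\in N(f)$ is served to an extent of at most $y(N(c))\le1-\theta$. We may therefore add $\theta$ to $x_{fc}$ for each of the at most $L(f)$ clients that define $w(f)$.
\end{proof}

\subsection{Shifting a Prefix}\label{sec:shift}

The algorithms of \cite{JNN20,JNN22} first order the candidate centers greedily, ignoring the side constraint. They then look for a prefix of this order whose members can be shifted to nearby substitutes that obey the constraint. The substitutes are taken from disjoint balls, so that they can be chosen by a flow. The rest of the budget is spent afterwards.

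Our plan is similar, with different ingredients. The order is by weight. The right prefix may differ between different parts of the instance, so we treat every component of every prefix and combine them by dynamic programming. What we shift is a unit of fractional opening, gathered in one of a family of disjoint balls. Algorithm \ref{alg:outline} is the outline.

\begin{algorithm}[ht]
\caption{Outline of the 15-approximation for one guess $\tau$}\label{alg:outline}
\DontPrintSemicolon
\KwIn{the graph $G$, capacities $L$, profits $\pi$, a value $k$}
\KwOut{$k$ facilities and an assignment of profit at least $\OPT(F,k)$ within distance $15$}
\BlankLine
Order the facilities as $f_1,\dots,f_m$ with $w(f_1)\ge\dots\ge w(f_m)$.\;
Going through the prefixes of this order, compute a grounded opening $y$ with $|y|=k$ and $\val(y)\ge\OPT(F,k)-1/2$.\;
Choose hubs with disjoint neighborhoods, and shift a unit of mass in each neighborhood to its facility of largest capacity.\;
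Round along the forest of hubs to obtain a set $S$ of $k$ facilities.\;
Return $S$ and a maximum-profit assignment to $S$ within distance $15$.\;
\end{algorithm}

\section{$k$-center with Outliers for Arbitrary Capacities}

We first define the openings that we know how to round. Fix an opening $y$.
\begin{itemize}
\item A client $c$ is \emph{saturated} if $y(N(c))\ge1$.
\item A facility is \emph{anchored} if it has a saturated neighbor.
\item An \emph{island} is a component of the set of anchored facilities. For an island $I$, let $I^+$ be the set of facilities that touch a member of $I$. The anchored members of $I^+$ are exactly those of $I$.
\end{itemize}
We say that $y$ is \emph{grounded} if it is a sum of non-negative vectors, called \emph{pieces}, such that each piece has integral total mass and is supported on $I^+$ for some island $I$. Our algorithms maintain the pieces explicitly.

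When an opening increases, each of its islands is contained in an island of the new opening, so a piece remains a piece. In particular, a sum of grounded openings with disjoint supports is grounded.

\subsection{Computing a Grounded Opening}

\subsubsection{Designing the Algorithm}

Let $K$ be a connected set of $s$ facilities, and let $\mu=\min_{f\in K}w(f)$. The basic step adds one unit of mass to a grounded opening on $K$. It must keep the opening grounded, and it must either gain profit $\mu$ or reach the optimum on $K$.

List $K$ as $g_1,\dots,g_s$ so that each $g_i$ with $i>1$ touches an earlier member. The procedure $\Raise(y)$ goes through $i=1,\dots,s$ and increases $y_{g_i}$ by
\[
\max\Big\{0,\ 1-\max_{c\in N(g_i)}y(N(c))\Big\},
\]
evaluated at the current $y$. This is the least amount that anchors $g_i$.

If $\Raise$ can spend a whole unit, we stop it at that point. Otherwise all of $K$ can be anchored for less than a unit. We then move towards a fractional optimum until anchoring $K$ exactly exhausts the budget. Algorithm \ref{alg:augment} does this, with $\eps=1/(2m)$.

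\begin{algorithm}[ht]
\caption{$\Augment(K,z)$}\label{alg:augment}
\DontPrintSemicolon
\KwIn{a connected set $K$, a grounded opening $z$ supported on $K$ with $|z|=j-1<|K|$}
\KwOut{a grounded opening supported on $K$ of total mass $j$}
\BlankLine
\If{$|\Raise(z)|\ge j$}{
  Run $\Raise(z)$, stop at the moment the total mass reaches $j$, and return the result.\label{line:grow}\;
}
Compute an opening $z^*$ that maximizes $\val$ among those supported on $K$ with total mass $j$.\;
For $\alpha\in[0,1]$ write $z_\alpha=(1-\alpha)z+\alpha z^*$.\;
By bisection, find $a<b$ with $|\Raise(z_a)|<j\le|\Raise(z_b)|$ and $b-a\le \eps/(\mu s2^s)$.\label{line:bisect}\;
Increase coordinates of $\Raise(z_a)$ in $K$, each to at most $1$, until the total mass is $j$, and return the result.\label{line:pad}\;
\end{algorithm}

We apply $\Augment$ along the order $f_1,\dots,f_m$. Let $K_t$ be the component of $\{f_1,\dots,f_t\}$ that contains $f_t$, and let $U_t=K_t\setminus\{f_t\}$. Every component of $U_t$ equals $K_{t'}$, where $t'<t$ is its largest index. Likewise, every component of $F$ is some $K_t$.

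For $t=1,\dots,m$ and $0\le j\le|K_t|$ we compute an opening $Y(K_t,j)$ as follows. For $U\in\{U_1,\dots,U_m,F\}$ and $0\le i\le |U|$, let $Z(U,i)$ be a sum $\sum_K Y(K,j_K)$ over the components $K$ of $U$, where the numbers $j_K$ add up to $i$ and maximize $\sum_K\val(Y(K,j_K))$. The usual knapsack dynamic program finds these numbers, and $Z(\emptyset,0)=0$. Then $Y(K_t,j)$ is the more valuable of the two candidates
\[
Z(U_t,j)\quad(\text{if }j<|K_t|)\qquad\text{and}\qquad \Augment\big(K_t,Z(U_t,j-1)\big)\quad(\text{if }j\ge1).
\]

\subsubsection{Correctness and Runtime}

\begin{lemma}\label{lem:raise}
Throughout $\Raise(y)$ the current vector is an opening, and the quantity $\val(y)-\mu|y|$ never decreases. After step $i$, the facilities $g_1,\dots,g_i$ are anchored. Moreover, $\|\Raise(y)-\Raise(y')\|_1\le2^s\|y-y'\|_1$ for all openings $y,y'$.
\end{lemma}

\begin{proof}
Every positive increase of $y_{g_i}$, complete or partial, satisfies the hypothesis of lemma \ref{lem:val}(d), and $w(g_i)\ge\mu$. This gives the first claim. Step $i$ leaves $g_i$ with a saturated neighbor, and later steps only add mass. Finally, the increase in one step is a $1$-Lipschitz function of $y$ in the $\ell_1$ norm, so each step at most doubles $\ell_1$ distances.
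\end{proof}

\begin{lemma}\label{lem:augment}
Algorithm \ref{alg:augment} returns a grounded opening $y$ supported on $K$, with $|y|=j$ and
\[
\val(y)\ge\min\{\val(z)+\mu,\ \OPT(K,j)\}-\eps .
\]
\end{lemma}

\begin{proof}
Suppose the algorithm returns in line \ref{line:grow}, during step $l$ of $\Raise$. Then $\val(y)\ge\val(z)+\mu$ by lemma \ref{lem:raise}. If $l=1$, the whole unit went to $g_1$, which is now anchored. If $l>1$, then $g_1,\dots,g_{l-1}$ are anchored and connected, so they lie in one island $I$, and $g_l\in I^+$. In both cases $y-z$ is a piece. The pieces of $z$ remain pieces, so $y$ is grounded.

Otherwise $|\Raise(z_0)|<j$, while $|\Raise(z_1)|\ge|z^*|=j$. So the bisection in line \ref{line:bisect} can start from $[0,1]$. Let $y'=\Raise(z_a)$. Since $\|z-z^*\|_1\le s$, lemma \ref{lem:raise} gives
\[
0<j-|y'|\le |\Raise(z_b)|-|\Raise(z_a)|\le 2^s\cdot s\,(b-a)\le\eps/\mu .
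\]
The function $\val(\cdot)-\mu|\cdot|$ is concave, and $\Raise$ does not decrease it. Hence
\[
\val(y')-\mu|y'|\ \ge\ \val(z_a)-\mu|z_a|\ \ge\ \min\{\val(z)-\mu(j-1),\ \val(z^*)-\mu j\}.
\]
Adding $\mu|y'|\ge\mu j-\eps$ and using $\val(z^*)\ge\OPT(K,j)$, we obtain the claimed bound for $y'$. Line \ref{line:pad} is possible because $j\le|K|$, and it does not decrease the value. All of $K$ is anchored in $y'$, and so in $y$. Since $K$ is connected, it lies in one island, and $y$ is a single piece.
\end{proof}

\begin{lemma}\label{lem:dp}
The opening $y=Z(F,k)$ is grounded, has $|y|=k$ and $\val(y)\ge\OPT(F,k)-1/2$, and is computed in polynomial time.
\end{lemma}

\begin{proof}
We show by induction on $t$ that $Y(K_t,j)$ is grounded, is supported on $K_t$, has total mass $j$, and satisfies
\begin{equation}\label{eq:ind}
\val(Y(K_t,j))\ge\OPT(K_t,j)-\eps|K_t| .
\end{equation}
Suppose this holds for all components of a set $U$. They do not touch each other, so $Z(U,i)$ is grounded, and lemma \ref{lem:val}(b) gives
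\begin{equation}\label{eq:comb}
\val(Z(U,i))\ge\OPT(U,i)-\eps|U| .
\end{equation}
Together with lemma \ref{lem:augment}, this shows that both candidates for $Y(K_t,j)$ are grounded and have the right support and mass.

Let $S$ attain $\OPT(K_t,j)$. If $f_t\notin S$, then the first candidate exists and satisfies \eqref{eq:ind} by \eqref{eq:comb}. Suppose $f_t\in S$. As $f_t$ is the last member of $K_t$ in the order, the minimum weight in $K_t$ is $\mu=w(f_t)$. By lemma \ref{lem:val}(c) and \eqref{eq:comb},
\[
\val(Z(U_t,j-1))+\mu\ \ge\ \OPT(U_t,j-1)+\mu-\eps|U_t|\ \ge\ \OPT(K_t,j)-\eps(|K_t|-1).
\]
By lemma \ref{lem:augment}, the second candidate satisfies \eqref{eq:ind}. This completes the induction, and \eqref{eq:comb} for $U=F$ gives the stated value.

There are $O(m^2)$ calls to $\Augment$. Each solves one linear program for $z^*$ and performs polynomially many bisection steps. It remains to bound the size of the numbers. Neither $\Raise$ nor line \ref{line:pad} creates new denominators. Forming $z_a$ multiplies the common denominator of $z$ by a power of two and by the denominator of a basic solution $z^*$. Neither of these factors has a bit length that depends on $z$, and their product is at most some $Q$ with $\log Q$ polynomial in the input size. By induction, $Y(K_t,j)$ has a common denominator of at most $Q^{|K_t|}$.
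\end{proof}

\subsection{Shifting a Grounded Opening to Centers}

Fix a grounded opening $y$ and an optimal solution $x$ for $\val(y)$. A \emph{fringe facility} is one that has positive mass and is not anchored. For $M>0$ let
\[
t(M)=M-\lceil M\rceil+1\in(0,1].
\]
A fringe facility may carry mass from several islands, yet it can be opened only once. The next lemma organizes this sharing.

\begin{lemma}\label{lem:forest}
We can compute a rooted forest on the islands and fringe facilities with the following properties. Each root is an island, and each edge joins an island $I$ to a fringe facility in $I^+$. The total mass in each tree is an integer. For each fringe facility $g$, the total mass $M_g$ in its subtree satisfies $t(M_g)\le y_g$.
\end{lemma}

\begin{proof}
Attach each piece to an island $I$ such that it is supported on $I^+$. Let $\theta(I,g)$ be the mass that the pieces attached to $I$ put on the fringe facility $g$. Then
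\begin{equation}\label{eq:shares}
\sum_I\theta(I,g)=y_g\quad\text{for every }g,\qquad y(I)+\sum_g\theta(I,g)\in\mathbb{Z}\quad\text{for every }I.
\end{equation}
Consider the bipartite graph of pairs with $\theta(I,g)>0$. While it has a cycle, alternately increase and decrease $\theta$ along the cycle until an edge disappears. This preserves \eqref{eq:shares} and ends with a forest. Root each tree at an island.

We claim that, modulo $1$, the mass in the subtree of a fringe facility $g$ with parent $I$ is $\theta(I,g)$, and the mass in the subtree of an island $I$ with parent $g$ is $-\theta(I,g)$. Both claims follow from \eqref{eq:shares} by induction from the leaves. The same computation gives $0$ at a root. Since $0<\theta(I,g)\le y_g\le 1$, we get $t(M_g)=\theta(I,g)\le y_g$.
\end{proof}

We now choose the disjoint balls. For an island $I$, let $G_I$ be the subgraph of $G$ induced by $I\cup N(I)$, and call the saturated clients in $N(I)$ the saturated clients \emph{of} $I$. All neighbors of such a client are anchored and touch each other, so they lie in $I$.

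The \emph{hubs} of $I$ are saturated clients of $I$, chosen one at a time. If $I$ has a parent $g$, the first hub is a saturated neighbor of a facility of $I$ that touches $g$, so it is within distance $3$ of $g$. If $I$ is a root, the first hub is arbitrary. Then, as long as some saturated client of $I$ is at $G_I$-distance at least $4$ from all hubs of $I$, we add one such client whose $G_I$-distance to the nearest hub is smallest.

\begin{lemma}\label{lem:hubs}
The neighborhoods of all hubs, over all islands, are pairwise disjoint. With distances measured in $G_I$, the hubs of an island $I$ satisfy the following.
\begin{enumerate}
\item[(a)] Each facility of $I$ is at distance $1$ or $3$ from the nearest hub.
\item[(b)] Each hub but the first is at distance $4$ or $6$ from the nearest earlier hub.
\item[(c)] If that distance is $6$, then the middle vertex of a shortest path between the two is a facility that is adjacent to no hub.
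\end{enumerate}
\end{lemma}

\begin{proof}
Hubs of different islands have their neighbors in different islands. Two hubs of the same island with a common neighbor would be at distance $2$. This proves disjointness.

Distances between clients are even. So at the end every saturated client of $I$ is within distance $2$ of a hub, which gives (a).

If two facilities of $I$ touch, their saturated neighbors are within distance $4$. Hence any two saturated clients of $I$ are linked by a sequence of saturated clients with steps of length at most $4$. Follow such a sequence from a hub to a client that is still eligible. The first eligible client on it comes after one that is within distance $2$ of a hub, so it is within distance $6$ of a hub. This gives (b).

For (c), let the hub $v'$ be added at distance $6$ from the hub $v$, and let $f$ be the middle vertex. No earlier hub is adjacent to $f$, since it would be within distance $4$ of $v'$. Every neighbor of $f$ is within distance $4$ of $v$. When $v'$ was added, no saturated client was at distance exactly $4$ from the set of hubs. So every saturated neighbor of $f$ was already within distance $2$ of a hub, and never becomes a hub later.
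\end{proof}

We think of mass as carrying clients. A portion $\theta$ of the mass on $f$ carries the fractional set of clients $(\theta/y_f)\,x_{f\cdot}$, which has size at most $\theta L(f)$. We call this its \emph{load}.

We group the mass into \emph{items}. An item $u$ has a mass $m_u\in(0,1]$, a \emph{site} in $G$, and a facility, whose capacity we denote by $L_u$.
\begin{itemize}
\item For each hub $v$, let $f(v)$ be a facility of largest capacity in $N(v)$. Take one unit of mass from $N(v)$, including all the mass on $f(v)$. This unit is an item with site $v$ and facility $f(v)$.
\item For each facility $f$ that still has mass, this mass is an item with site $f$ and facility $f$.
\end{itemize}
Different items have different facilities. The load of an item $u$ has size at most $m_uL_u$ and lies within distance $2$ of its site. Its facility is within distance $1$ of its site.

We arrange the items in a forest. The parent of a hub that is not first in its island is the nearest earlier hub. The parent of a first hub is the parent of its island, if there is one. The parent of a facility item in an island is the nearest hub of that island. The parent of a fringe facility is the nearest hub of its parent island. By lemma \ref{lem:hubs}, the sites of a parent and a child are within distance $6$.

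Let $M_u$ be the total mass in the subtree of the item $u$, and let $t_u=t(M_u)$. Then $M_u$ is an integer at each root, and
\begin{equation}\label{eq:cond}
t_u\le m_u\qquad\text{for every item }u.
\end{equation}
Indeed, hubs have $m_u=1$, facility items in islands are leaves, and fringe facilities are covered by lemma \ref{lem:forest}.

\begin{lemma}\label{lem:tree}
We can open $|y|$ items and fractionally assign all the load to them, within their capacities, so that the load of each item goes to itself, its parent, its children or its siblings.
\end{lemma}

\begin{proof}
Working from the leaves, we define for each item $u$ a number $\bar L_u\le L_u$ and a \emph{residue}, which is a part of the load of $u$ itself and has size at most $t_u\bar L_u$. We show that all the load in the subtree of $u$, other than this residue, can be assigned inside the subtree in each of two ways:
\begin{itemize}
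\item \emph{low}: by opening $M_u-t_u$ items;
\item \emph{high}: by opening $M_u-t_u+1$ items, including $u$, and leaving spare capacity $\bar L_u$ at $u$.
\end{itemize}
For a leaf, let $\bar L_u=L_u$ and let the residue be its whole load.

Otherwise, number the children $1,\dots,s$ so that $\bar L_1\ge\dots\ge\bar L_s$. The number $q=m_u-t_u+\sum_it_i$ is an integer, and $0\le m_u-t_u<1$ by \eqref{eq:cond}. So $q=\lceil\sum_it_i\rceil$ and $1\le q\le s$. Set $\bar L_u=\min\{L_u,\bar L_q\}$. Let the residue be any part of the load of $u$ of size $t_u\bar L_u$, or the whole load if it is smaller.

We must assign the rest of the load of $u$ and the residues of the children. As each $t_i\le1$ and $\sum_it_i=q-(m_u-t_u)$, the residues of the children have total size at most
\[
\sum_{i=1}^st_i\bar L_i\ \le\ \sum_{i=1}^q\bar L_i-(m_u-t_u)\bar L_q\ \le\ \sum_{i=1}^q\bar L_i-(m_u-t_u)\bar L_u .
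\]
The rest of the load of $u$ has size at most $m_uL_u-t_u\bar L_u\le L_u-(1-m_u)\bar L_u-t_u\bar L_u$. The sum of the two bounds is
\begin{equation}\label{eq:total}
\sum_{i=1}^q\bar L_i+L_u-\bar L_u .
\end{equation}

Consider $q+1$ options: opening $u$, which provides capacity $L_u$, and making the child $i\le q$ high, which provides capacity $\bar L_i$. Children that are not made high are low. The smallest option provides exactly $\bar L_u$. Taking all the others provides the capacity \eqref{eq:total} and opens $\sum_i(M_i-t_i)+q=M_u-t_u$ items, which is the low way. Taking all $q+1$ options provides \eqref{eq:total} and leaves $\bar L_u$ spare at $u$, which is the high way. In this step load moves only among $u$ and its children.

At a root $u$ we have $t_u=1$. We use the high way, which opens $M_u$ items, and assign the residue to the spare capacity of $u$.
\end{proof}

\subsection{Putting it Together}

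\begin{lemma}\label{lem:onetau}
Algorithm \ref{alg:outline} runs in polynomial time. It opens $k$ facilities and, within their capacities, serves clients of total profit at least $\OPT(F,k)$ within distance $15$.
\end{lemma}

\begin{proof}
Take $y$ from lemma \ref{lem:dp}, and let $S$ consist of the facilities of the items opened by lemma \ref{lem:tree}. These facilities are distinct, so $|S|=k$. A client is within distance $2$ of the site of an item that carries it. That site is within distance $12$ of the site of the item that receives the client, which in turn is within distance $1$ of its facility.

We thus have a fractional assignment to $S$ within distance $15$ that respects the capacities and serves each client to the same extent as $x$. Its profit is $\val(y)\ge\OPT(F,k)-1/2$. A maximum-profit flow gives an integral assignment that is at least as good. Profits are integers, so its profit is at least $\OPT(F,k)$.
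\end{proof}

The optimal radius $\tau^*$ is one of the distances $d(f,c)$, and for $\tau=\tau^*$ we have $\OPT(F,k)\ge P$. We run algorithm \ref{alg:outline} for every candidate $\tau$ and return the solution for the smallest one that reaches profit $P$. Its radius is at most $15\tau\le15\tau^*$. This proves the main result of the section:

\begin{theorem}\label{thm:main}
Capacitated $k$-supplier and $k$-center with outliers, with arbitrary hard capacities and arbitrary profits, have a deterministic polynomial-time $15$-approximation algorithm.
\end{theorem}

\section{Uniform Capacities}

Now suppose that every facility has the same capacity. We keep the opening $y$ of lemma \ref{lem:dp}, the forest of lemma \ref{lem:forest} and the hubs, and change only the rounding. Any facility can now receive any unit of mass, so we may also open the facilities that lie between two hubs.

Call a facility of an island a \emph{middle facility} if it is adjacent to no hub. We build a forest whose nodes are the hubs, the middle facilities and the fringe facilities. A hub $v$ \emph{owns} the facilities $N(v)$, and every other node owns itself. Each facility with positive mass has exactly one owner. Parents are chosen as follows, with distances inside an island $I$ measured in $G_I$.
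\begin{itemize}
\item The parent of a middle facility is the earliest hub of its island at distance $3$ from it.
\item The parent of a hub that was added at distance $4$ from an earlier hub is that hub. The parent of a hub that was added at distance $6$ is the middle facility given by lemma \ref{lem:hubs}(c).
\item The parent of a first hub is the parent of its island, if there is one.
\item A fringe facility touches some facility of its parent island. Its parent is the owner of that facility.
\end{itemize}
Within an island, going up from a hub that is not first leads to an earlier hub in one or two steps, so this is a forest. We delete the nodes whose subtrees have no mass. Define $M_u$ and $t_u=t(M_u)$ for the nodes of this forest as before. The subtree of a fringe facility $g$ has the same mass as in lemma \ref{lem:forest}, so $t_g\le y_g$, and $M_u$ is an integer at each root.

Each node $u$ has a \emph{reserved} facility $r(u)$ that it owns. A node that is a facility reserves itself. A hub that was added at distance $4$ reserves its neighbor on a shortest path to its parent. Any other hub reserves an arbitrary neighbor. With these choices, for every child $u$ of a hub $v$, the facility $r(u)$ touches some facility of $N(v)$. We fix one such facility and call it the \emph{gate} of $u$.

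\subsection{Analysis}

\begin{lemma}\label{lem:uniform}
We can open $|y|$ distinct facilities and move all the mass to them, so that each receives exactly one unit and no mass travels farther than $8$.
\end{lemma}

\begin{proof}
We process the nodes from the leaves and maintain the following invariant. After $u$ is processed, exactly $M_u-t_u$ facilities owned by its subtree are open and filled, and $r(u)$ is not open. The mass of the subtree that has not moved, called the \emph{residue} of $u$, amounts to $t_u$. It lies on $N(u)$ if $u$ is a hub, on $u$ if $u$ is a fringe facility, and within distance $4$ of $u$ if $u$ is a middle facility. In all cases it lies within distance $4$ of $r(u)$.

\emph{Middle and fringe facilities.} Let $u$ be such a node, with children $1,\dots,s$. Each child is a hub within distance $3$ of $u$ or a fringe facility that touches $u$. So the residues and reserved facilities of the children are all within distance $4$ of $u$, and hence within distance $8$ of each other.

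Let $T=y_u+\sum_it_i\le s+1$. Then $T-t_u=\lceil T\rceil-1\le s$. We open the reserved facilities of $T-t_u$ children and fill them from the mass on $u$ and the residues of the children. What is left amounts to $t_u$ and lies within distance $4$ of $u$. If $u$ is a fringe facility, then $t_u\le y_u$, so we can choose what is left to lie on $u$.

\emph{Hubs.} Let $v$ be a hub, with $n=|N(v)|$ and $a=y(N(v))$, so that $1\le a\le n$. Set aside $t_v\le 1$ of the mass on $N(v)$ as the residue. Group the children by their gates, and let $\nu\le n$ be the number of non-empty groups. Two kinds of moves have length at most $8$.
\begin{itemize}
\item A facility of $N(v)$ can receive the residue of any child, over a distance of at most $2+2+4$. It can also receive any mass on $N(v)$.
\item The reserved facility of a child can receive the residue of any child in the same group, over a distance of at most $2+2+4$. It can also receive any mass on $N(v)$, over a distance of at most $4$.
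\end{itemize}

A group whose residues total $T$ has at least $\lceil T\rceil$ members. We open $\lceil T\rceil-1$ of their reserved facilities and fill them from these residues. This leaves the group with a \emph{remainder} of at most $1$ and with at least one unopened reserved facility.

Let $q$ be the sum of the remainders plus $a-t_v$. It is a non-negative integer, and $q<\nu+n$. If $q\le n-1$, we open $q$ facilities of $N(v)\setminus\{r(v)\}$ and fill them with this mass.

Otherwise $1\le q-n+1\le\nu$. We open all $n-1$ facilities of $N(v)\setminus\{r(v)\}$, and one more reserved facility in each of $q-n+1$ groups. Each of these groups sends its remainder to its own new facility. There are at most $\nu-1\le n-1$ other groups, so each of them can send its remainder to a different opened facility of $N(v)$. The mass $a-t_v$ then fills these $q$ facilities exactly. In both cases the invariant holds for $v$.

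Finally, at a root $v$ we have $t_v=1$. We open $r(v)$ and move the residue to it.
\end{proof}

\begin{theorem}\label{thm:uniform}
Capacitated $k$-supplier and $k$-center with outliers, with uniform hard capacities and arbitrary profits, have a deterministic polynomial-time $9$-approximation algorithm.
\end{theorem}

\begin{proof}
Move the load together with the mass in lemma \ref{lem:uniform}. The load of one unit of mass is at most the common capacity, and each client is adjacent to the facility from which its mass starts. So we obtain a fractional assignment of profit $\val(y)$ to $k$ facilities within distance $9$. As in lemma \ref{lem:onetau}, there is then an integral assignment of profit at least $\OPT(F,k)$ within distance $9$, and we try every $\tau$.
\end{proof}

Both algorithms are polynomial in the bit length of the profits, and both lose no profit. This allows the standard ellipsoid argument for turning an optimization algorithm into a distribution \cite{CV}. Suppose that the requirement $P$ is replaced by a rational probability $p(c)$ for each client. Let $\tau^*$ be the smallest radius at which some distribution over solutions, each with at most $k$ facilities and respecting the capacities, serves every client $c$ with probability at least $p(c)$.

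\begin{corollary}\label{cor:lottery}
In polynomial time we can compute such a distribution with radius at most $15\tau^*$, or at most $9\tau^*$ if the capacities are uniform.
\end{corollary}

\begin{proof}
Let $\rho$ be $15$ or $9$, and fix $\tau$. Run the ellipsoid method on the system
\[
\pi\ge0,\qquad \sum_cp(c)\pi(c)\ge \zeta+1,\qquad \pi(A)\le \zeta\ \text{ for all sets $A$ that can be served at radius }\rho\tau .
\]
Given a rational point $(\pi,\zeta)$ that satisfies the first two conditions, scale $\pi$ to integers and run our algorithm for the guess $\tau$. It returns a set $A$ that can be served at radius $\rho\tau$ and is at least as profitable as every solution of radius $\tau$.

If $\pi(A)>\zeta$, we have a violated constraint. Otherwise every solution of radius $\tau$ has profit less than $\sum_cp(c)\pi(c)$. This shows that $\tau<\tau^*$, and we move to the next candidate radius.

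So for some $\tau\le\tau^*$ the method ends with polynomially many sets whose constraints already make the system infeasible. By Farkas' lemma, some distribution over these sets contains each $c$ with probability at least $p(c)$, and a linear program finds it.
\end{proof}

\end{document}
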